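\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{crl}{Corollary}
\newtheorem{example}{Example}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle#2|}
\newcommand{\SSS}{\mathcal S}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}

\title{Ensemble control of quantum ladders in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the time needed to permute the populations of an $N$-level anharmonic ladder with one real field, when the dipole moments are unknown. For any fixed $q>0$, a field of bounded power achieves every permutation, and even every gate in $SU(N)$, with error $N^{-q}$ in time $O(N^{3/2}\log N)$. We prove that almost every permutation requires this time. For equally spaced transition frequencies, the same holds with fields of bounded amplitude. If the frequencies are also uncertain, by $w\le N^{-\kappa}$ for some fixed $\kappa>0$, the optimal time for permutations at bounded power is $(N^{3/2}+wN^2)\log N$, up to a factor $\sqrt{\log N}$. No rotating wave approximation is made. The controls are frequency combs whose crosstalk is cancelled to any order, uniformly in $N$.
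\end{abstract}

\section{Introduction}

A control field permutes the populations of a quantum system when it sends each eigenstate $\ket k$ of the free Hamiltonian to the eigenstate $\ket{\sigma(k)}$, up to a phase. Such operations range from the inversion of a molecular ladder to logic gates on a qudit. They should tolerate badly known parameters, and they should be short. Leghtas, Sarlette and Rouchon \cite{LSR} proved that a chirped pulse, with an amplitude vanishing at selected instants, achieves any permutation on an anharmonic ladder with unknown dipole moments. Their theorem holds within the rotating wave approximation (RWA), for known anharmonicities that give no simultaneous level crossings. The error is at most $CT^{-1/2}$ for a pulse of duration $T$, and the dependence of $C$ on the number $N$ of levels is not estimated.

Here we determine the time that this task requires. At bounded power and polynomially small error it is of order $N^{3/2}\log N$. The upper bound needs no RWA, asks only for separated transition frequencies, and covers all gates with their phases. For fixed $N$, the error decays faster than any power of $T$. The lower bound holds for all controls of bounded power. We also quantify the price of an uncertainty $w$ on the frequencies, which becomes dominant at $w\approx N^{-1/2}$.

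These are problems of \emph{ensemble control} \cite{LK,BCR}. The adiabatic approach of \cite{LSR} was extended to conical intersections in \cite{ABS18}. Augier, Boscain and Sigalotti \cite{ABS22} then combined it rigorously with the RWA, using one tone per transition and allowing unknown couplings. Uncertain frequencies were treated for two levels in \cite{RABS}, and for $N$ levels by Liang, Boscain and Sigalotti \cite{LBS}. The explicit error bounds in \cite{ABS22,LBS} are algebraic in $T$, at fixed $N$, and come without lower bounds.

The dependence on $N$ has been studied for known systems. A gate is a product of $O(N^2)$ two-level rotations, which can be arranged in $O(N)$ parallel layers \cite{OBB,Clements}. This count presupposes an independent control for each transition. Speed limits and numerical optima are examined in \cite{Lee,Seifert}, and Chambrion \cite{Chambrion} bounds the synthesis time for one unbounded control. With one bounded field, parallel transitions must share the available power, and each of them feels all the other tones. Controlling this crosstalk uniformly in $N$ and in the unknown parameters is the main step of our construction. We build on order-by-order pulse correction \cite{BHC,RBC}, on Sussmann's symmetrization argument \cite{Sussmann}, and on two-level composite pulses \cite{LYC,GSLW,Genov}.

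Section \ref{sec:setting} describes the ensemble and the admissible controls. Section \ref{sec:known} states the result for known frequencies, and section \ref{sec:uncertain} the result for uncertain ones. Section \ref{sec:lower} gives the lower bounds. The proofs are collected in section \ref{sec:proofs}.

\paragraph{Notation:} $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms. The Pauli matrices are $\sigma_x,\sigma_y,\sigma_z$, and ``h.c.'' is the Hermitian conjugate. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the parameters $\mu_{min},\bar u,\kappa,q$ introduced below. They never depend on $N$, $\varepsilon$, $w$, the frequencies or the target.

\section{Problem setting}\label{sec:setting}

\subsection{Standard formulation}

For $N\ge2$, consider the Schr\"odinger equation with a real control $u$,
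\begin{equation}\label{eq:lab}
i\frac{d}{dt}\ket\psi=\Big(H_0+\sum_{k=0}^{N-2}\lambda_kQ_k+u(t)H_1\Big)\ket\psi ,
\end{equation}
where
\[
H_0=\sum_{k=0}^{N-1}E_k\op kk,\quad H_1=\sum_{k=0}^{N-2}\mu_k\big(\op{k+1}k+\mathrm{h.c.}\big),\quad Q_k=\sum_{j>k}\op jj .
\]
We call the pair of levels $(k,k+1)$ \emph{edge} $k$. Its nominal frequency $\nu_k=E_{k+1}-E_k$ is known, and its actual frequency is $\nu_k+\lambda_k$. We choose the units of time and field so that the following hold throughout.
\begin{enumerate}
\item[(A1)] $\nu_k\ge1$ for all $k$, and $|\nu_j-\nu_k|\ge1$ for $j\ne k$.
\item[(A2)] The ensemble $\SSS_w$ consists of all systems with $\mu_k\in[\mu_{min},1]$ and $|\lambda_k|\le w$ for all $k$. Here $0<\mu_{min}<1$ and $0\le w\le1/4$.
\end{enumerate}
The setting of \cite{LSR} is $w=0$. Some statements also use
\begin{enumerate}
\item[(A3)] $|\nu_j-\nu_k|\le N^2$ for all $j,k$.
\end{enumerate}

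Fix $\bar u>0$ and extend controls by zero outside $[0,T]$. A control is \emph{power-limited} if $\int_t^{t+1}u^2\le\bar u^2$ for all $t$. It is \emph{amplitude-limited} if $|u|\le\bar u$, which is a stronger condition.

\subsection{Change of frame}

Let $U(t)$ be $e^{iH_0t}$ times the propagator of \eqref{eq:lab}. Without approximation, $U(0)=I$ and
\begin{equation}\label{eq:exact}
i\frac{dU}{dt}=\Big(\sum_k\lambda_kQ_k+u(t)\sum_k\mu_k\big(e^{i\nu_kt}\op{k+1}k+\mathrm{h.c.}\big)\Big)U .
\end{equation}
Given $\varepsilon\in(0,1)$, we look for one control that achieves either of two goals.
\begin{enumerate}
\item[(a)] \emph{Ensemble gate} $V\in SU(N)$:
\begin{equation}\label{eq:gate}
\sup_{\SSS_0}\|U(T)-V\|\le\varepsilon .
\end{equation}
\item[(b)] \emph{Ensemble permutation} $\sigma$:
\begin{equation}\label{eq:perm}
\sup_{\SSS_w}\max_k\big\|U(T)\op kkU(T)^\dagger-\op{\sigma(k)}{\sigma(k)}\big\|\le\varepsilon .
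\end{equation}
\end{enumerate}
The norm in \eqref{eq:perm} is the norm of the component of $U(T)\ket k$ orthogonal to $\ket{\sigma(k)}$. It is unaffected by diagonal changes of frame. For $w=0$, goal (b) follows from goal (a) with $V$ a suitably signed permutation matrix.

\section{Robust ensemble gates for known frequencies}\label{sec:known}

\begin{thm}\label{thm:1}
Let $0<\kappa\le1$. For every $V\in SU(N)$ and $\varepsilon\in(0,1)$, a power-limited control achieves \eqref{eq:gate} in time
\begin{equation}\label{eq:T1}
T\le C\,N\big(\sqrt N+\varepsilon^{-\kappa}\big)\log(N/\varepsilon).
\end{equation}
Under (A3), the control can be taken amplitude-limited at the cost of a factor $\sqrt{\log(N/\varepsilon)}$ in \eqref{eq:T1}. This factor is not needed if, in addition, $(\nu_k)$ is an arithmetic progression.
\end{thm}

The exponent $3/2$ has a simple origin. Bounded power allows an amplitude of order $N^{-1/2}$ on each of $N$ tones. A layer of parallel rotations thus takes time $\sqrt N$, and a gate needs about $N$ layers. Composite pulses remove the dependence on the $\mu_k$ and contribute the logarithm.

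\begin{example}
Kerr and Morse ladders have $\nu_k=\nu_0-k$. For $N\ge4$ they are excluded from \cite[Theorem 3]{LSR}, because levels $0,3$ and levels $1,2$ cross at the same instant of the chirp. Theorem \ref{thm:1} covers them, with amplitude-limited controls, as soon as $\nu_{N-2}\ge1$.
\end{example}

\section{Robust ensemble permutations for uncertain frequencies}\label{sec:uncertain}

\begin{thm}\label{thm:2}
Let $0<\kappa\le1$. There is $c>0$ such that, if $w\le c\,(\varepsilon/N)^\kappa$, then for every permutation $\sigma$ a power-limited control achieves \eqref{eq:perm} in time
\begin{equation}\label{eq:T2}
T\le C\,N\big(\sqrt N+wN+\varepsilon^{-\kappa}\big)\log^{3/2}(N/\varepsilon).
\end{equation}
Under (A3), the control can be taken amplitude-limited at the cost of a factor $\log(N/\varepsilon)$ in \eqref{eq:T2}.
\end{thm}

Each tone is now chirped across its uncertainty interval. At amplitude $N^{-1/2}$, an adiabatic sweep of width $w$ takes time $wN$. The proof does not cancel all light shifts. It makes them constant in time, so that the chirp treats them as additional unknown detunings.

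\section{Minimal time of ensemble permutations}\label{sec:lower}

Let $n_k=\#\{j\le k:\sigma(j)>k\}$ be the number of levels that $\sigma$ sends upwards through edge $k$.

\begin{thm}\label{thm:3}
If a power-limited control achieves \eqref{eq:perm} in time $T$, then
\begin{align}
\lceil T\rceil&\ge c\,\Big(\sum_kn_k^2\Big)^{1/2}\log(1/\varepsilon),\label{eq:low1}\\
\bar u^2\lceil T\rceil\ge\int_0^Tu^2\,dt&\ge c\,w\,\Big(\sum_kn_k\Big)\log(1/\varepsilon).\label{eq:low2}
\end{align}
\end{thm}

This theorem holds for all $w\le1/4$. The quantity $2\sum_kn_k=\sum_j|\sigma(j)-j|$ is Spearman's footrule. It is at least the number of inversions of $\sigma$. For uniformly random $\sigma$ it has mean $(N^2-1)/3$ and variance $O(N^3)$ \cite{DG}. By Chebyshev's inequality, all permutations but a fraction $O(1/N)$ satisfy $\sum n_k\ge N^2/8$, hence $(\sum n_k^2)^{1/2}\ge N^{3/2}/8$. Applying Theorems \ref{thm:1} and \ref{thm:2} with a small enough exponent gives the following.

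\begin{crl}\label{crl:1}
Fix $q,\kappa>0$, take $\varepsilon=N^{-q}$ and let $N$ be large. Let $T^*$ be the infimum of the durations of power-limited controls achieving \eqref{eq:perm}. For all permutations but a fraction $O(1/N)$, and for the worst permutation,
\begin{align*}
cN^{3/2}\log N&\le T^*\le CN^{3/2}\log N&&\text{if }w=0,\\
c(N^{3/2}+wN^2)\log N&\le T^*\le C(N^{3/2}+wN^2)\log^{3/2}N&&\text{if }w\le N^{-\kappa}.
\end{align*}
The first line also holds for amplitude-limited controls when $(\nu_k)$ is an arithmetic progression satisfying (A3).
\end{crl}

\section{Proofs}\label{sec:proofs}

We use the large sieve inequality \cite{MV}. If the real numbers $\xi_j$ are at mutual distance at least $1$ and $J$ is an interval of length at most $1$, then
\begin{equation}\label{eq:sieve}
\int_J\Big|\sum_jx_je^{i\xi_jt}\Big|^2dt\le C\sum_j|x_j|^2,\qquad
\sum_j\Big|\int_Jf(t)e^{i\xi_jt}dt\Big|^2\le C\int_J|f|^2 .
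\end{equation}
By (A1), this applies to the frequencies $\pm\nu_k$.

\subsection{Emulation of independent controls}

In this subsection $p\ge2$ is a fixed integer, and constants depend only on $p$. We show that \eqref{eq:exact} can imitate the model
\begin{equation}\label{eq:model}
i\frac{dU}{dt}=\Big(\Sigma+\sum_k\lambda_kQ_k+\sum_k\mu_k\big(z_k(t)\op{k+1}k+\mathrm{h.c.}\big)\Big)U ,
\end{equation}
which has one complex control $z_k$ per edge.

Fix a smooth function $\chi\ge0$ of integral $1$, supported in $(0,1)$. A \emph{segment} with \emph{amplitudes} $\zeta\in\mathbb C^{N-1}$ is a control
\[
u(t)=\frac2\tau\,\chi\Big(\frac{t-t_1}\tau\Big)\operatorname{Re}\sum_k\zeta_ke^{-i\nu_kt},\qquad t\in[t_1,t_1+\tau].
\]
Its \emph{crest} is the maximum of $|\sum_k\zeta_ke^{-i\nu_kt}|$ on this interval. We always assume $\tau^p\ge N$.

Crests are controlled by random signs, as in \cite{SZ}. Assume (A3) and $|\zeta_k|\le\rho$. Split the edges into groups of size at most $p$, and multiply the amplitudes of each group by an independent uniform sign. For each $A>0$,
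\begin{equation}\label{eq:signs}
\mathbb P\big(\text{crest}>C_A\,\rho\sqrt{N\log\tau}\big)\le\tau^{-A}.
\end{equation}
Indeed, the modulus of the sum is $\rho N^3$-Lipschitz in $t$, so it suffices to apply Hoeffding's inequality at $O(\tau^{3p+1})$ points.

\begin{prop}\label{prop:emul}
There are constants $M\in\mathbb N$, $C$ and $\tau_0$ with the following property. Let $\tau\ge\tau_0$, $\tau^p\ge N$, $0<a\le\tau^{-2}$ and $w\le\tau^{-2}$. There is a real diagonal matrix $\Sigma$, depending on $(\mu,\lambda)$ but not on $t$ or $z$, with $\|\Sigma\|\le a$ and with $\Sigma=0$ if $w=0$, such that the following holds.

On any interval of length $M\tau$, called a block, let $z$ be measurable with $|z_k|\le a$. Then there are $M$ consecutive segments, with amplitudes at most $Ca\tau$, for which the propagators of \eqref{eq:exact} and \eqref{eq:model} differ by at most $Ca\tau^{1-p}$ on all of $\SSS_w$. Under (A3), one can also arrange the following.
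\begin{enumerate}
\item[(i)] Some segments are called leading. If each $z_k$ is multiplied by a sign $s_k$, their amplitudes $\zeta_k$ can be replaced by $s_k\zeta_k$. The other segments, chosen afterwards, have crest at most $Ca\tau\sqrt{N\log\tau}$.
\item[(ii)] Suppose that $w=0$ and that $z$ is constant and supported on edges of one parity. Then one leading segment has amplitudes $M\tau z$, and all other segments have crest at most $a\tau\sqrt N$.
\end{enumerate}
\end{prop}

We first set up the algebra. On a block starting at $t_0$, put $s=(t-t_0)/\tau$ and $\ell_k=\tau\lambda_k$. Passing to the interaction frame of $\sum\lambda_kQ_k$ multiplies $\op{k+1}k$ by $e^{i\ell_ks}$. We treat $\mu$ and $\ell$ as real indeterminates, and set $\ell=0$ when $w=0$. If each $y_k$ is a complex power series in $\ell_k$, we write
\[
X(y)=-i\sum_k\mu_k\big(y_k\op{k+1}k+\bar y_k\op k{k+1}\big).
\]
The \emph{exact} propagator of a segment is that of \eqref{eq:exact} in this frame. The \emph{ideal} propagator of a segment occupying $s\in[j,j+1]$ is that of the generator $\chi(s-j)X(\zeta e^{i\ell s})$, with products taken edge by edge.

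Propagators are power series $g=I+\sum_{m\ge1}g_m$, where $g_m$ is homogeneous of degree $m$ in $\mu$. Unless stated otherwise, ``degree'' refers to $\mu$. Let $\|g_m\|_*$ be the largest sum, over one row or one column, of the moduli of all coefficients. This norm is submultiplicative, and it dominates the operator norm when $|\mu_k|,|\ell_k|\le1$.

\begin{lm}\label{lm:segment}
Let $\eta=\log(2N)/\tau\le1$ and $|\zeta_k|\le\rho$. The exact propagator $S$ and the ideal propagator $S^0$ of a segment in the block satisfy, for all $m\ge1$,
\[
\|S_m\|_*+\|S^0_m\|_*\le(C\rho)^m,\qquad\|S_m-S^0_m\|_*\le\eta(C\rho)^m .
\]
Moreover $\|S_1-S^0_1\|_*\le C\rho\,\tau^{-p-1}$.
\end{lm}

\begin{proof}
Let $\WW$ be the Banach algebra of functions $\sum_nx_ne^{i\xi_ns}$ on $[0,1]$, with real $\xi_n$, normed by the infimum of $\sum|x_n|$. We have $\|f\|_\infty\le\|f\|_\WW\le C\|f\|_{C^1}$. The second inequality follows from the Fourier series of the even periodic extension. Integrating by parts once when $|\xi|>1$ then gives
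\begin{equation}\label{eq:W}
\Big\|\int_0^s\varphi(r)e^{i\xi r}dr\Big\|_\WW\le\frac{C\|\varphi\|_{C^1}}{1+|\xi|}.
\end{equation}

Index oriented edges by $e=(k,\pm)$, with $\nu_e=\pm\nu_k$ and $\ell_e=\pm\ell_k$. For the sign $+$ put $\zeta_e=\zeta_k$ and $A_e=\mu_k\op{k+1}k$, and for the sign $-$ take their conjugates. The Dyson series reads
\[
S_m=(-i)^m\sum_{e_1,\dots,e_m}(J_{e_m}\cdots J_{e_1}1)(1)\;A_{e_m}\cdots A_{e_1},
\]
where
\[
(J_ef)(s)=\int_0^s\chi(r)\,e^{i\ell_e(j+r)}\sum_{e'}\zeta_{e'}e^{i(\nu_e-\nu_{e'})(t_1+\tau r)}f(r)\,dr .
\]
The formula for $S_m^0$ is the same with the operators $J_e^0$ that keep only $e'=e$.

These operators act on power series in $\ell$ with coefficients in $\WW$ or in $C^1$, normed by the sum of the norms of the coefficients. Multiplication by $e^{i\ell_e(j+r)}$ is bounded on both spaces, since $j<M$. By (A1), for every real $\xi$,
\[
\sum_{e'}\frac1{1+|\xi+\tau(\nu_e-\nu_{e'})|}\le2+C\eta,\qquad\sum_{e'\ne e}\frac1{\tau|\nu_e-\nu_{e'}|}\le C\eta .
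\]
Apply \eqref{eq:W} with the first sum to each exponential $f=e^{i\xi r}$. This shows that $J_e$ has norm at most $C\rho$ on $\WW$. The second sum shows that $J_e-J_e^0$ has norm at most $C\rho\eta$ from $C^1$ to $\WW$. Also $J_e^0$ has norm at most $C\rho$ on $C^1$.

Now telescope the difference of the two products, keeping factors $J$ on the left and factors $J^0$ on the right. Each row or column receives at most $2^m$ nonzero products $A_{e_m}\cdots A_{e_1}$, which proves the bounds for general $m$. For the last bound, integrate each term $e'\ne e$ by parts $p+1$ times. There are no boundary terms.
\end{proof}

We now discard all terms of degree above $p$ in $\mu$ or in $\ell$. The $X(y)$ generate a finite-dimensional nilpotent real Lie algebra $\mathfrak g$. The group $\GG=\exp\mathfrak g$ contains all exact and ideal propagators, since their generators lie in $\mathfrak g$. We measure its elements by
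\[
|g|=\max_{1\le m\le p}\|g_m\|_*^{1/m},\qquad\text{so that}\quad|gh|\le|g|+|h|,\quad|g^{-1}|\le2|g| .
\]

Entry $(i,j)$ of an element of $\GG$ is odd in $\mu_k$ if edge $k$ lies between levels $i$ and $j$, and even otherwise. In an ideal propagator, negating the amplitudes on edge $k$ amounts to $\mu_k\to-\mu_k$.

\begin{lm}\label{lm:cluster}
Consider a ladder with $d\le p$ edges. There are an integer $n$ and a diagonal $B\in\GG$ such that the ideal propagators of $n$ consecutive segments, with amplitudes in some bounded set, cover a neighbourhood of $B$ in $\GG$.
\end{lm}

\begin{proof}
\emph{Step 1: an interior point.} The ideal propagator of $n$ segments starting at $s=0$ is a real polynomial map $F_n$ of their amplitudes. The Zariski closures of the images of the $F_n$ are irreducible and increase with $n$. They therefore stabilize at some $\mathcal V\subset\GG$.

A delay by one segment acts on $\GG$ by the automorphism $\mathcal T$ that sends $X(y)$ to $X(ye^{i\ell})$. It is a diagonal conjugation. We have $\mathcal T\mathcal V\subset\mathcal V$, with equality by dimension. Concatenation then gives $\mathcal V\mathcal V\subset\mathcal V$. By dimension again, $g\mathcal V=\mathcal V$ for $g\in\mathcal V$, so $\mathcal V$ is a closed subgroup.

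Differentiating $F_n$ at zero shows that its Lie algebra contains $X(y)$ whenever $y$ is supported on one edge and
\[
y_k=\zeta\,e^{ij\ell_k}\int\chi(r)e^{i\ell_kr}dr,\qquad\zeta\in\mathbb C,\quad j=0,\dots,p .
\]
By the Vandermonde determinant, these span all polynomials modulo $\ell_k^{p+1}$. Hence $\mathcal V=\GG$, and some $F_n$ is a submersion at some point.

\emph{Step 2: symmetrization} (compare \cite{Sussmann}). Take the sequence of segments at this point. Concatenate its $2^d$ copies obtained by flipping signs edge by edge, starting with the unflipped copy. Consider the off-diagonal terms of lowest total degree in $(\mu,\ell)$. Delays do not change them, they add under multiplication, and by parity their sum is zero. So this operation raises the lowest total degree of the off-diagonal part. After at most $2p$ repetitions, the propagator is a diagonal element $B$. Varying only the very first copy covers a neighbourhood of $B$.
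\end{proof}

The ideal propagators do not involve the $\nu_k$. The lemma thus applies, with the same constants, to every \emph{cluster} of $d\le p$ consecutive edges of a long ladder. Padding with zero segments makes $n$ independent of $d$. As $\mathcal T$ fixes $B$, the segments may start anywhere in the block, after shrinking the neighbourhood.

\begin{lm}\label{lm:synth}
There is an integer $M_1$, and for each $\rho>0$ a diagonal $B_\rho\in\GG$ with $|B_\rho|\le C\rho$, such that the following holds. If $g\in\GG$ and $|g|\le c\rho$, then $B_\rho\,g$ is the ideal propagator of $M_1$ consecutive segments with amplitudes at most $C\rho$, placed at any given position in the block. If $w=0$, one can take $B_\rho=I$.

Assume (A3) and $\tau$ large. Apart from some leading segments, which match $g_1$, all crests can be made at most $C\rho\sqrt{N\log\tau}$. If $g_1=0$, this holds for the leading segments too.
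\end{lm}

\begin{proof}
Scaling the amplitudes scales $\mu$, so we may take $\rho=1$. We match $g$ degree by degree. At each stage the product so far has the form $B'h$, where $B'$ is diagonal and independent of $g$. When $w=0$, a single segment gives $e^{X(\zeta)}$ exactly, and we use this fact in place of Lemma \ref{lm:cluster}, with $B=I$.

\emph{Step 1: degree one.} Write $g_1=X(y)$. Use Lemma \ref{lm:cluster} on single edges to realize $Be^{X(y_k)}$, first on all even edges in parallel, then on all odd edges. These are the leading segments. Negating their amplitudes on edge $k$ replaces $y_k$ by $-y_k$ and preserves $B$. If $g_1=0$, these signs are free, and \eqref{eq:signs} bounds the crests.

\emph{Step 2: degree $m\ge2$.} Suppose that $gh^{-1}=I+Y$ modulo degrees above $m$, with $Y$ of degree $m$. Then $Y\in\mathfrak g$. It is a real combination of brackets
\[
[Z_1,[Z_2,\dots,Z_m]],\qquad Z_i=X(y),\quad y\text{ equal to }\ell_k^j\text{ or }i\ell_k^j\text{ on one edge }k .
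\]
Such a bracket vanishes unless its edges form a cluster, and it carries a single monomial in $(\mu,\ell)$. Up to translation there are finitely many such monomials. For each of them, fix a basis of brackets. The coefficients $x$ of $Y$ in these bases satisfy $|x|\le C\|Y\|_*$.

Group the basis brackets into classes, according to their type and to the position of their cluster modulo $p+1$. The number of classes is bounded. Clusters in one class share no level, so they can be driven in parallel.

For one bracket, choose signs $s_1,\dots,s_m$ whose product is the sign of $x$, and put $Z_i'=s_i|x|^{1/m}Z_i$. The nested group commutator of the $e^{Z_i'}$ is a word of fixed length $R$ in the $e^{\pm Z_i'}$. It equals $I+x[Z_1,[\dots,Z_m]]$ modulo degrees above $m$. If its $r$-th letter in time is $W_r$, use Lemma \ref{lm:cluster} to realize $B^rW_rB^{-(r-1)}$ on the cluster. The product of these elements is $B^R$ times the word.

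We do this for every basis bracket, even when $x=0$, so the diagonal factor is independent of $g$. Moving the earlier diagonal factor $B'$ to the left conjugates the word, which does not change its term of degree $m$. After all classes, $gh^{-1}=I$ modulo degrees above $m$.

Only a bounded number of products and conjugations is involved. By induction on $m$, all coefficients $x$ tend to zero with $|g|$, uniformly in $N$. So for $c$ small enough, every use of Lemma \ref{lm:cluster} is legitimate.

\emph{Step 3: crests.} Negating all amplitudes on a cluster preserves $B$ and negates $Z_i'$. The segments for a letter $e^{\pm Z_i'}$ can therefore be taken to be $s_i$ times fixed segments. Choose $(s_1,\dots,s_m)$ uniformly among the vectors with the prescribed product, independently for each cluster. Since $m\ge2$, each $s_i$ is a uniform sign. By \eqref{eq:signs} and a union bound, some choice gives the required crests for all segments of the class. We make this choice class after class. It affects only terms of higher degree.
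\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:emul}]
Put $J=2p^2$ and $M=(J+1)M_1$. The integer $M_1$ is fixed by counting segments, so this definition is not circular. Put
\[
b=a\tau\le1/\tau,\qquad\theta=\tau^{-1/(2p)},\qquad\rho_j=\theta^j\rho_0,
\]
where $\rho_0$ is a large constant times $b$. Let $Y_0=\log B_{\rho_0}\in\mathfrak g$ and $\Sigma=iY_0/(M\tau)$. As $Y_0$ is diagonal, its degree is at least two. Thus $\|\Sigma\|\le Cb^2/\tau\le a$ for large $\tau$.

\emph{Step 1: the target.} Let $G$ be the propagator of \eqref{eq:model} over the block. Then $B_{\rho_0}^{-1}G$ has the generator $e^{-sY_0/M}X(\tau ze^{i\ell s})e^{sY_0/M}$. Its part of degree $m\le p$ has norm at most $Cb\rho_0^{m-1}$. Hence
\[
g^{(0)}=(B_{\rho_J}\cdots B_{\rho_0})^{-1}G
\]
satisfies $|g^{(0)}|\le c\rho_0$, provided $\rho_0/b$ and then $\tau$ are large enough.

\emph{Step 2: successive corrections.} For $j=0,\dots,J$, suppose that $|g^{(j)}|\le c\rho_j$. Apply the segments of Lemma \ref{lm:synth} with ideal propagator $B_{\rho_j}g^{(j)}$, and call $R_j$ their exact propagator. By Lemma \ref{lm:segment}, the discrepancy $D=B_{\rho_j}g^{(j)}R_j^{-1}$ satisfies
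\[
|D|\le C\eta^{1/p}\rho_j,\qquad\|D_1\|_*\le C\rho_j\tau^{-p-1}.
\]
Put $f_j=e^{D_1}$ and $g^{(j+1)}=f_j^{-1}D$. This element has no term of degree one. Since $\eta\le C(\log\tau)/\tau$, it satisfies $|g^{(j+1)}|\le c\rho_{j+1}$ for large $\tau$. The product telescopes:
\[
R_J\cdots R_0=(g^{(J+1)})^{-1}\,f_J^{-1}B_{\rho_J}\cdots f_0^{-1}B_{\rho_0}\,g^{(0)} .
\]
It differs from $G$ by at most $C(\rho_{J+1}+\rho_0\tau^{-p-1})\le Cb\tau^{-p}$.

\emph{Step 3: discarded terms.} In the full series of both propagators, the part of degree $m$ has norm at most $(Cb)^m$. On the ensemble, $|\ell_k|\le1/\tau$. The discarded terms therefore contribute at most
\[
\sum_{m>p}(Cb)^m+\tau^{-p-1}\sum_{m\ge1}(Cb)^m\le Cb\tau^{-p}.
\]

Finally, the leading segments of the proposition are those of round $j=0$. The degree-one part of $g^{(0)}$ on edge $k$ is linear in $z_k$, which gives (i). In case (ii), $g^{(0)}=e^{X(M\tau z)}$ is realized by one leading segment, and the rest of round $0$ vanishes. The later rounds have crests at most $C\theta b\sqrt{N\log\tau}\le b\sqrt N$.
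\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

When $z$ is supported on edges of one parity, the model \eqref{eq:model} splits into two-level systems. We first collect the pulses needed for these.

\begin{lm}\label{lm:two}
Consider the Hamiltonian $\lambda\op11+\mu(z(t)\op10+\mathrm{h.c.})$ with unknown $\mu\in[\mu_{min},1]$, and let $0<\gamma<1/2$.
\begin{enumerate}
\item[(a)] For $\lambda=0$, a sequence of at most $C\log(1/\gamma)$ constant pulses, each with $\int|z|=1$, has a propagator within $\gamma$ of $e^{i\pi\sigma_x/4}$.
\item[(b)] For $v\ge a>0$, there is a pulse with $|z|\le a$, of duration at most $Cva^{-2}\log^{3/2}(1/\gamma)$, whose propagator $W$ satisfies $|W_{00}|\le\gamma$ whenever $|\lambda|\le v$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) We follow \cite{LYC} and use \cite[Theorems 3 and 5]{GSLW} in the following form. Let $n$ be odd, and let $h(x)=\sum h_je^{ijx}$ be a sum over odd $|j|\le n$, with real $h_j$ and $|h|\le1$. Then there are phases $\phi_j$ such that, for $x\in[0,\pi]$,
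\[
W(x)=e^{i\phi_0\sigma_z}\prod_{j=1}^n\big(e^{ix\sigma_x}e^{i\phi_j\sigma_z}\big)
\]
has components $\operatorname{Re}h(x)$ on $I$ and $\operatorname{Im}h(x)$ on $i\sigma_x$.

Take the function equal to $1$ on $[0,\mu_{min}/2)$ and to $e^{i\pi/4}$ on $[\mu_{min}/2,\pi/2)$. Extend it by $h(-x)=\overline{h(x)}$ and $h(x+\pi)=-h(x)$, and convolve it with the probability kernel proportional to $\cos^{2n}(x/2)$. The result satisfies the hypotheses. The convolution changes the values at $0$ and on $[\mu_{min},1]$ by at most $Ce^{-cn}$.

The four components of $W$ have squares summing to one. So $W(0)$ and $W(\mu)$ are exponentially close to $I$ and $e^{i\pi\sigma_x/4}$. Finally, $W(\mu)W(0)^{-1}$ is a product of $n$ diagonal conjugates of $e^{i\mu\sigma_x}$, each of which is a constant pulse of unit area.

(b) Take $z=ae^{-irt^2/2}$ for $|t|\le Kv/r$, with $r=a^2/K$ and $K$ a large constant. In the frame of the chirp, the Hamiltonian is $H=(\lambda-rt)\op11+\mu a\sigma_x$. Its gap is $\Omega=((\lambda-rt)^2+4\mu^2a^2)^{1/2}$, and $H''=0$. By \cite[Theorem 3]{JRS}, the adiabatic error is at most
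\[
C\max\frac{\|H'\|}{\Omega^2}+C\int\frac{\|H'\|^2}{\Omega^3}dt\le\frac{Cr}{a^2}=\frac CK .
\]
At the two ends, the eigenvectors are within $C/K$ of the levels, in opposite orders. Thus $|W_{00}|\le1/10$ for large $K$, in time $2K^2v/a^2$.

Next we use the universal sequence of \cite{Genov}. Repeat the pulse five times with phases $(0,\phi,\phi',\phi,0)$. Up to a global phase and a diagonal conjugation, $W$ has diagonal entries $\alpha,\bar\alpha$ and real off-diagonal entries $\pm\beta$. The new $(0,0)$ entry is
\[
\beta^4\big[(1+2\cos(2\phi-\phi'))\,\alpha+2\cos(\phi-\phi')\,\bar\alpha\big]
\]
plus eleven terms of modulus at most $|\alpha|^3$. The bracket vanishes for $\phi=5\pi/6$ and $\phi'=\pi/3$. After $j$ nested repetitions the entry is at most $2^{-3^j}$, and the duration is multiplied by $5^j$. The claim follows because $\log5/\log3<3/2$.
\end{proof}

\paragraph{Choice of parameters.} Put $\Lambda=N/\varepsilon$, $L=\log\Lambda$ and $p=\lceil24/\kappa\rceil$. For a large constant $K$, set
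\[
\tau=K\Lambda^{3/p},\qquad1/a=K\Gamma+\tau^2 .
\]
Here $\Gamma=\sqrt N$, except in the two amplitude-limited statements with an extra factor, where $\Gamma=\sqrt{NL}$. Note that
\begin{equation}\label{eq:tau}
\tau^2\le K^2(N^{12/p}+\varepsilon^{-12/p})\le K^2(\sqrt N+\varepsilon^{-\kappa}).
\end{equation}
With $c=K^{-2}$ in Theorem \ref{thm:2}, we have $w\le\tau^{-2}$, so Proposition \ref{prop:emul} applies. In the next three paragraphs, constants do not depend on $K$.

In both proofs we build a control $z$ for \eqref{eq:model}, on a whole number of blocks, with $|z_k|\le a$. It has error at most $\varepsilon/2$ and satisfies $aT\le CN^{3/2}L^2\le C\Lambda^2$. Emulating it block by block adds an error of at most
\[
CaT\tau^{-p}\le CK^{-p}\Lambda^{-1}\le\varepsilon/2 .
\]

A unit time interval meets at most two segments. By \eqref{eq:sieve}, the integral of $u^2$ over it is at most $CNa^2\le C/K^2$. So $u$ is power-limited for large $K$.

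Under (A3), suppose that we may multiply each $z_k$ by an arbitrary sign during a given stage of the control. The number of segments is at most a fixed power of $\tau$. By \eqref{eq:signs} and Proposition \ref{prop:emul}(i), some choice of signs gives $|u|\le Ca\sqrt{N\log\tau}$ during that stage. For $\Gamma=\sqrt{NL}$ this is at most $C\sqrt{\log K}/K\le\bar u$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1: layers.} A \emph{layer} is a matrix with $SU(2)$ blocks on the edges of one parity, equal to the identity elsewhere. By \cite{Clements}, $V$ is a diagonal matrix times at most $N$ layers, once the phases of the blocks are moved to the diagonal factor. This factor has determinant one, so it is a product of two diagonal layers.

Let $R_\phi$ be the rotation by $\pi/2$ about the equatorial axis of azimuth $\phi$. Every element of $SU(2)$ is a product of ten such rotations. Indeed, the products $R_\phi^2R_{\phi'}^2$ give all diagonal elements $Z$, and the products $R_\phi ZR_{\phi+\pi}$ give all rotations about equatorial axes. Euler's decomposition concludes.

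Each $R_\phi$ is approximated by the sequence of Lemma \ref{lm:two}(a), with all phases shifted by a common amount. We run these sequences in parallel on the edges of a layer. Each pulse of unit area is spread evenly over $\lceil1/(aM\tau)\rceil$ blocks, and thus lasts at most $C/a$.

\emph{Step 2: signs.} Multiplying the $z_k$ by signs during a layer conjugates that layer by a diagonal layer $F$, whose blocks are $I$ or $i\sigma_z$. We undo this by inserting $F$ and $F^{-1}$ around it. These two layers are diagonal, so they are unaffected by their own signs. Hence the signs are free in every layer, at the cost of tripling the number of layers.

Taking $\gamma=\varepsilon/(60(N+2))$ gives an error of at most $\varepsilon/2$ in the model, and $T\le CNL/a$. With \eqref{eq:tau}, this proves the first two claims.

\emph{Step 3: equally spaced frequencies.} Take $\Gamma=\sqrt N$ and use Proposition \ref{prop:emul}(ii). In one layer, the amplitudes of every leading segment are a scalar of modulus $O(a\tau)$ times one of ten vectors $(s_ke^{i\phi_k})_k$, supported on the edges of the layer. Since $(\nu_k)$ is an arithmetic progression, the crests are controlled by the maxima of ten polynomials of degree less than $N$ on the unit circle. By Bernstein's inequality, each maximum is at most twice the maximum over the $7N$-th roots of unity.

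Taking real and imaginary parts, we must bound $140N$ real linear forms in the signs $s_k$, with coefficients in $[-1,1]$. Spencer's theorem \cite{Spencer} states that $n$ such forms in at most $n$ variables can all be made $O(\sqrt n)$ by a choice of signs. Hence $|u|\le Ca\sqrt N\le\bar u$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By odd--even transposition sorting \cite{Knuth}, $\sigma$ is a product of $N$ layers, each made of adjacent transpositions on edges of one parity. In \eqref{eq:model}, each edge has a constant detuning of modulus at most $v=w+2a$.

For each layer, apply the pulse of Lemma \ref{lm:two}(b) with $\gamma=\varepsilon/(4N)$ on the edges to be exchanged, and $z_k=0$ elsewhere. Complete the last block with $z=0$. The result is within $2\gamma$ of the desired permutation matrix times a diagonal unitary, whatever the signs of the $z_k$. The total error in the model is therefore at most $\varepsilon/2$, and
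\[
T\le CN\big(1/a+w/a^2\big)L^{3/2}.
\]
Since $w\le\tau^{-2}$, we have $w/a\le\Gamma+1$, which gives the required bound on $aT$. Also $w/a^2\le2K^2w\Gamma^2+2\tau^2$. Together with \eqref{eq:tau}, this proves both claims.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

Fix an edge $k$. Let $f$ be the determinant of the block of the final propagator on levels $0,\dots,k$. The columns of this block have norm at most $1$. By \eqref{eq:perm}, $n_k$ of them have norm at most $\varepsilon$. Hadamard's inequality gives
\begin{equation}\label{eq:had}
|f|\le\varepsilon^{n_k}\quad\text{on }\SSS_w .
\end{equation}
We let one parameter become complex and apply the two-constants theorem \cite[section 4.3]{Ransford}. It states that, for a bounded holomorphic function, $\log|f|$ at a point is at most the average of its boundary bounds with respect to harmonic measure.

\begin{proof}[Proof of \eqref{eq:low1}]
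Take $\lambda=0$ and fix the other dipole moments. Replace $\mu_k$ in both of its entries in \eqref{eq:exact} by a complex number $z$, with $|z|\le2$. Then $f(z)$ is holomorphic. At $z=0$ the propagator is unitary and block diagonal, so $|f(0)|=1$.

\emph{Step 1: growth of $f$.} On an interval $[n,n+1]$, let $W_z$ be the propagator, and put
\[
\varphi_k(t)=\int_n^tu(s)e^{i\nu_ks}ds,\qquad\alpha_{k,n}=|\varphi_k(n+1)|+\int_n^{n+1}|u|\,|\varphi_k|\,dt .
\]
The generator has norm at most $4|u|$, and $\int_n^{n+1}|u|\le\bar u$, so $W_z$ is bounded. With $\Phi=\varphi_k\op{k+1}k+\mathrm{h.c.}$, Duhamel's formula reads
\[
W_z(n+1,n)-W_0(n+1,n)=-iz\int_n^{n+1}W_0(n+1,t)\,\Phi'(t)\,W_z(t,n)\,dt .
\]
Integrate by parts and use $\|\Phi\|_1=2|\varphi_k|$. This gives $W_z=W_0(I+D)$ with $\|D\|_1\le C\alpha_{k,n}$.

The $j$-th singular value of $I+D$ is at most one plus that of $D$. Every exterior power of $I+D$ therefore has norm at most $e^{\|D\|_1}$. Now $f(z)$ is a matrix element of an exterior power of the full propagator, and $W_0$ is unitary. Hence
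\[
\log|f(z)|\le C\alpha_k,\qquad\text{where }\alpha_k=\sum_{n<\lceil T\rceil}\alpha_{k,n}.
\]

\emph{Step 2: summation.} Apply the two-constants theorem at $z=0$, in the disc $|z|<2$ slit along $[\mu_{min},1]$. With \eqref{eq:had}, it gives $\alpha_k\ge c\,n_k\log(1/\varepsilon)$.

By \eqref{eq:sieve}, $\sum_k|\varphi_k(t)|^2\le C\bar u^2$ for each $t$. Minkowski's inequality yields $(\sum_k\alpha_{k,n}^2)^{1/2}\le C$ for each $n$, and then $(\sum_k\alpha_k^2)^{1/2}\le C\lceil T\rceil$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:low2}]
The argument is a version, localized in frequency, of the trace formula that bounds the energy of two-level pulses \cite{Epstein}. We work in the frame of \eqref{eq:lab}, with $\mu$ fixed and $\lambda_j=0$ for $j\ne k$. For $\operatorname{Im}\lambda_k\le0$ the propagator is a contraction, so $|f|\le1$. Put $y=\max(1,32\bar u^2)$. The two-constants theorem in the lower half-plane gives
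\begin{equation}\label{eq:half}
-\log|f(-iy)|\ge\frac2\pi\arctan(w/y)\,n_k\log(1/\varepsilon).
\end{equation}
We now bound the left-hand side from above, taking $\lambda_k=-iy$.

\emph{Step 1: a Riccati equation.} Split the first $k+1$ columns of the propagator into an upper square block $A$ and a lower block $B$. As long as $A$ is invertible, $R=BA^{-1}$ satisfies $R(0)=0$ and
\[
iR'=(H_+-iy)R-RH_-+u\mu_k\op{k+1}k-u\mu_kR\op k{k+1}R .
\]
Here $H_-$ and $H_+$ are the Hermitian blocks of $H_0+uH_1$ on the levels up to $k$ and above $k$.

Define $(\mathcal Kh)(t)=\int_0^te^{-y(t-s)}|u(s)|h(s)\,ds$. The power limit and the Cauchy--Schwarz inequality give
\[
(\mathcal Kh)(t)^2\le2\bar u^2\int_0^te^{-y(t-s)}h(s)^2ds .
\]
So $\mathcal K$ has norm at most $1/4$ on $L^\infty$ and on $L^2$. Since $\|R\|_F\le\mathcal K(1+\|R\|_F^2)$, a continuity argument gives $\|R\|_F\le1/2$. The matrix
\[
P=A^\dagger A+B^\dagger B=A^\dagger(I+R^\dagger R)A
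\]
is always positive definite, so $A$ stays invertible for all times.

Moreover $P'=-2yB^\dagger B$, which implies $(\log\det P)'\ge-2y\|R\|_F^2$. After time $T$, the block $B$ decays exponentially and $\det P$ tends to $|f(-iy)|^2$. Therefore
\begin{equation}\label{eq:trace}
-\log|f(-iy)|\le y\int_0^\infty\|R\|_F^2\,dt .
\end{equation}

\emph{Step 2: comparison with a linear filter.} Let $ig_k'=(\nu_k-iy)g_k+\mu_ku$, with $g_k(0)=0$, and put $D=R-g_k\op{k+1}k$. Then $iD'=(H_+-iy)D-DH_-$ plus a forcing term. The Frobenius norm of this term is at most
\[
|u|\,(2|g_k|+\|R\|_F^2)\le|u|\,(3|g_k|+\|D\|_F).
\]
Thus $\|D\|_F\le\mathcal K(3|g_k|+\|D\|_F)$. Taking $L^2$ norms gives $\int\|D\|_F^2\le\int|g_k|^2$, hence $\int\|R\|_F^2\le4\int|g_k|^2$. By Plancherel's theorem and (A1),
\[
\sum_k\int_0^\infty|g_k|^2dt\le\frac1{2\pi}\int|\hat u(\xi)|^2\sum_k\frac{1}{(\xi+\nu_k)^2+y^2}\,d\xi\le C\int_0^Tu^2dt .
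\]
Summing \eqref{eq:half} and \eqref{eq:trace} over $k$ proves \eqref{eq:low2}.
\end{proof}

\section{Summary and discussion}

With known frequencies and unknown dipole moments, permuting the levels of a ladder at bounded power and polynomially small error takes a time of order $N^{3/2}\log N$. Arbitrary gates cost no more. An uncertainty $w$ on the frequencies adds a term $wN^2$, up to logarithms. In particular, for a fixed $w>0$, as in \cite{LBS}, no power-limited protocol can implement a typical permutation in less than a constant times $N^2\log(1/\varepsilon)$, once $N$ is large.

The results have limits. The correction segments must be shaped accurately, so our controls lack the insensitivity to pulse shape of \cite{LSR}. Only an overall error on the field amplitude is absorbed, through the $\mu_k$. Our constants also grow very quickly as $\kappa$ decreases. The theorems identify orders of magnitude, and we make no claim about practical pulses for small $N$.

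Three gaps remain open. Theorem \ref{thm:2} requires $w$ to be at most a small power of $\varepsilon/N$, so we have no upper bound matching \eqref{eq:low2} for fixed $w$. Within its range, a factor $\sqrt{\log N}$ separates the bounds of Corollary \ref{crl:1}. Finally, when $\varepsilon$ is smaller than every power of $1/N$, the term $\varepsilon^{-\kappa}$ in \eqref{eq:T1} is not matched by the logarithm in \eqref{eq:low1}.

\begin{thebibliography}{99}
\bibitem{LSR} Z. Leghtas, A. Sarlette and P. Rouchon, Adiabatic passage and ensemble control of quantum systems, \emph{J. Phys. B} 44 (2011) 154017; arXiv:1012.5429.
\bibitem{LK} J.-S. Li and N. Khaneja, Ensemble control of Bloch equations, \emph{IEEE Trans. Automat. Control} 54 (2009) 528.
\bibitem{BCR} K. Beauchard, J.-M. Coron and P. Rouchon, Controllability issues for continuous-spectrum systems and ensemble controllability of Bloch equations, \emph{Comm. Math. Phys.} 296 (2010) 525.
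\bibitem{ABS18} N. Augier, U. Boscain and M. Sigalotti, Adiabatic ensemble control of a continuum of quantum systems, \emph{SIAM J. Control Optim.} 56 (2018) 4045.
\bibitem{ABS22} N. Augier, U. Boscain and M. Sigalotti, Effective adiabatic control of a decoupled Hamiltonian obtained by rotating wave approximation, \emph{Automatica} 136 (2022); arXiv:2005.02737.
\bibitem{RABS} R. Robin, N. Augier, U. Boscain and M. Sigalotti, Ensemble qubit controllability with a single control via adiabatic and rotating wave approximations, \emph{J. Differential Equations} 318 (2022) 414.
\bibitem{LBS} R. Liang, U. Boscain and M. Sigalotti, Ensemble control of $n$-level quantum systems with a scalar control, arXiv:2501.12357.
\bibitem{OBB} D. P. O'Leary, G. K. Brennen and S. S. Bullock, Parallelism for quantum computation with qudits, arXiv:quant-ph/0603081.
\bibitem{Clements} W. R. Clements, P. C. Humphreys, B. J. Metcalf, W. S. Kolthammer and I. A. Walmsley, Optimal design for universal multiport interferometers, \emph{Optica} 3 (2016) 1460.
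\bibitem{Lee} J. Lee, C. Arenz, H. Rabitz and B. Russell, Dependence of the quantum speed limit on system size and control complexity, arXiv:1803.00027.
\bibitem{Seifert} L. M. Seifert, J. Chadwick, A. Litteken, F. T. Chong and J. M. Baker, Time-efficient qudit gates through incremental pulse re-seeding, arXiv:2206.14975.
\bibitem{Chambrion} T. Chambrion, Flux-based time bounds for harmonically degenerate quantum systems, arXiv:2610.26205.
\bibitem{BHC} K. R. Brown, A. W. Harrow and I. L. Chuang, Arbitrarily accurate composite pulse sequences, \emph{Phys. Rev. A} 70 (2004) 052318.
\bibitem{RBC} H. Ribeiro, A. Baksic and A. A. Clerk, Systematic Magnus-based approach for suppressing leakage and nonadiabatic errors in quantum dynamics, \emph{Phys. Rev. X} 7 (2017) 011021.
\bibitem{Sussmann} H. J. Sussmann, A general theorem on local controllability, \emph{SIAM J. Control Optim.} 25 (1987) 158.
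\bibitem{LYC} G. H. Low, T. J. Yoder and I. L. Chuang, Methodology of resonant equiangular composite quantum gates, \emph{Phys. Rev. X} 6 (2016) 041067.
\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe, Quantum singular value transformation and beyond, arXiv:1806.01838.
\bibitem{Genov} G. T. Genov, D. Schraft, T. Halfmann and N. V. Vitanov, Correction of arbitrary field errors in population inversion of quantum systems by universal composite pulses, \emph{Phys. Rev. Lett.} 113 (2014) 043001.
\bibitem{DG} P. Diaconis and R. L. Graham, Spearman's footrule as a measure of disarray, \emph{J. Roy. Statist. Soc. B} 39 (1977) 262.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, \emph{J. London Math. Soc.} (2) 8 (1974) 73.
\bibitem{SZ} R. Salem and A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} 91 (1954) 245.
\bibitem{JRS} S. Jansen, M.-B. Ruskai and R. Seiler, Bounds for the adiabatic approximation with applications to quantum computation, \emph{J. Math. Phys.} 48 (2007) 102111.
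\bibitem{Spencer} J. Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985) 679.
\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, vol. 3, section 5.3.4, Addison-Wesley.
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{Epstein} C. L. Epstein, Minimum energy pulse synthesis via the inverse scattering transform, \emph{J. Magn. Reson.} 167 (2004) 185.
\end{thebibliography}

\end{document}
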